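# The decomposition theorem for smooth models of quiver moduli, for arbitrary stability

Claude

*Autonomous unpublished manuscript*

**Abstract.** Engel and Reineke constructed smooth models of quiver moduli, described the fibres of their Hilbert–Chow morphisms, and computed their Betti numbers. We determine the direct image of the constant sheaf under the Hilbert–Chow morphism, with all supports, local systems and multiplicities. The quiver, stability, dimension vector and framing are arbitrary. The previous general result, due to Meinhardt and Reineke, requires a generic stability. Our main step is an abelianization theorem for intersection complexes, which also gives a combinatorial formula for the intersection Betti numbers of every quiver moduli space containing a stable point.

## 1. Introduction

### 1.1 Setting

Varieties are complex and coefficients are rational. The intersection complex $IC_Z$ is perverse, and $IH^k(Z)=H^{k-\dim Z}(Z,IC_Z)$. Automorphisms of $Z$ act on $IC_Z$ by extending their natural action on the constant sheaf.

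Let $Q$ be a finite quiver with vertex set $I$. Put
$$a(\gamma,\gamma')=\sum_{i\to j}\gamma_i\gamma'_j,\qquad \langle\gamma,\gamma'\rangle=\sum_i\gamma_i\gamma_i'-a(\gamma,\gamma').$$
Fix $0\ne d\in\mathbb N^I$ and a stability $\Theta$, normalized to be integral with $\Theta(d)=0$. The group $G=\prod GL_{d_i}$ acts on the space $R$ of representations of dimension vector $d$. Let $U\subset R$ be the semistable locus and $p:U\to M_d=U/\!/G$ the moduli space [Kin]. Let $\Sigma$ be the set of dimension vectors $\gamma$ with $\Theta(\gamma)=0$ that admit a stable representation.

For $n\in\mathbb N^I$ put $F=\bigoplus_i\operatorname{Hom}(\mathbb C^{n_i},\mathbb C^{d_i})$. Let $\widehat U\subset U\times F$ consist of the pairs $(E,f)$ such that no proper subrepresentation $E'\subset E$ with $\Theta(E')=0$ contains the image of $f$. The group $G$ acts freely on $\widehat U$, and the *smooth model* is $\widehat M=\widehat U/G$. It is empty or smooth of dimension $n\cdot d-\langle d,d\rangle$. The *Hilbert–Chow morphism* $\pi:\widehat M\to M_d$ is projective [ER, §3].

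### 1.2 Previous results

Engel and Reineke identified the fibres of $\pi$ [ER, Theorem 4.1] and computed the Betti numbers of $\widehat M$ [ER, Theorems 5.2 and 5.4]. The complex $R\pi_*\mathbb Q$ determines both these Betti numbers and the cohomology of all fibres.

Meinhardt and Reineke [MR] determined this complex when $\Theta$ is *generic*, meaning that the Euler form is symmetric on the dimension vectors with $\Theta=0$; see also [DM]. Up to sign conventions, it is the degree $d$ part of the symmetric algebra on $\bigoplus_{\gamma\in\Sigma}IC_{M_\gamma}\otimes H^*(\mathbb P^{n\cdot\gamma-1})$. Their proof uses virtual smallness of $\pi$, which fails without symmetry. The hypothesis is restrictive: for example, $\Theta=0$ is generic only for symmetric quivers.

The small resolutions of [Re] and the extension to stacks in [BDIKP] also assume symmetry. Without symmetry, the general results I know are Kinjo's theorem that a decomposition exists for good moduli morphisms [Kj], and Kirwan's blow-up algorithm for intersection Betti numbers [K2]. The question of an explicit decomposition is raised in [BDIKP, §1.1]. For the toric case see [dCMM, ST].

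### 1.3 New results

A *weighted digraph* $\Gamma$ has a finite vertex set $S$, a number $a_{st}\geq 0$ of arrows $s\to t$ for each $s\ne t$, and weights $N_s\in\mathbb N$. Permutations of $S$ preserving these numbers act on arrows by $(s,t,j)\mapsto(ws,wt,j)$. A representation is *thin* if its dimension vector is $(1,\dots,1)$.

Let $\tau_\Gamma:Y_\Gamma\to C_\Gamma$ be the Hilbert–Chow morphism for thin representations of $\Gamma$, with stability $0$ and framing $N$. The target is an affine toric cone with vertex $o$. The source is empty or has dimension $e_\Gamma=\sum a_{st}+\sum N_s-|S|$. Define
$$V^k(\Gamma)=\mathcal H^0\big({}^pH^k(R\tau_{\Gamma*}\mathbb Q[e_\Gamma])\big)_o,\qquad V(\Gamma)=\bigoplus_kV^k(\Gamma)[-k].$$
This is the multiplicity space of the skyscraper sheaf at $o$. It is a graded representation of $\operatorname{Aut}\Gamma$, and §6 computes its character combinatorially.

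For $\boldsymbol\gamma=(\gamma_1,\dots,\gamma_r)\in\Sigma^r$ with sum $d$, define:

- $\Gamma_{\boldsymbol\gamma}$, the digraph on $\{1,\dots,r\}$ with $\max(0,\langle\gamma_t,\gamma_s\rangle-\langle\gamma_s,\gamma_t\rangle)$ arrows $s\to t$ and weights $N_s=n\cdot\gamma_s$;
- $A_{\boldsymbol\gamma}$, the group permuting equal entries of $\boldsymbol\gamma$;
- $\varepsilon_{\boldsymbol\gamma}$, the character of $A_{\boldsymbol\gamma}$ with value $(-1)^{\langle\gamma,\gamma\rangle}$ on a transposition of two copies of $\gamma$;
- $\sigma:M_{\boldsymbol\gamma}=\prod_sM_{\gamma_s}\to M_d$, the direct sum map, which is finite [MR, Lemma 2.1].

**Theorem A.** *For all $Q,\Theta,d,n$,*
$$R\pi_*\mathbb Q_{\widehat M}[\,n\cdot d-\langle d,d\rangle\,]\;\cong\;\bigoplus_{\boldsymbol\gamma}\Big(\sigma_*IC_{M_{\boldsymbol\gamma}}\otimes V(\Gamma_{\boldsymbol\gamma})\otimes\varepsilon_{\boldsymbol\gamma}\Big)^{A_{\boldsymbol\gamma}},$$
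*where $\boldsymbol\gamma$ runs over the unordered decompositions of $d$ into elements of $\Sigma$.*

In particular, every support is the image of a direct sum map, and every local system has finite monodromy. The multiplicity spaces depend only on the antisymmetrized Euler form and the numbers $n\cdot\gamma_s$. Taking hypercohomology refines the Betti number formulas of [ER] to a direct sum decomposition. Taking stalks does the same for every fibre of $\pi$.

If $\Gamma_{\boldsymbol\gamma}$ has no directed cycle, its cone is a point and its smooth model is a tower of projective bundles. Hence
$$V(\Gamma_{\boldsymbol\gamma})\cong\bigotimes_sH^*(\mathbb P^{m_s-1})[m_s-1],\qquad m_s=N_s+\operatorname{indeg}(s),\tag{1}$$
with $A_{\boldsymbol\gamma}$ permuting the factors without signs. For generic $\Theta$ the digraphs have no arrows, and we recover the result of [MR].

For the second theorem, let $T\subset G$ be the diagonal torus, $W=\prod S_{d_i}$, and $\delta=\sum_i\binom{d_i}2$. Let $Q^{\rm ab}$ be the quiver with vertices $(i,k)$, $1\le k\le d_i$, and an arrow $(i,k)\to(j,l)$ for each arrow $i\to j$ and all $k,l$. Give $(i,k)$ the stability weight $\Theta_i$. Then $R$ is the space of thin representations of $Q^{\rm ab}$. Their moduli space $\overline X$ is a toric variety with an action of $W$.

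The locus $U$ is a union of nonvanishing sets of semi-invariants. Therefore $X=X_d=U/\!/T$ is open in $\overline X$, and the natural map $\rho:X\to M_d$ is affine. A superscript $\rm sgn$ denotes the sign-isotypic part for $W$.

**Theorem B.** *Suppose that $U\neq\emptyset$ and that $Q^{\rm ab}$ has a stable thin representation. Then*
$$(R\rho_*IC_X)^{\rm sgn}\cong\begin{cases}IC_{M_d}&\text{if } d\in\Sigma,\\0&\text{if }d\notin\Sigma.\end{cases}$$
*For $d\in\Sigma$ the hypotheses hold automatically, and*
$$IH^k(M_d)\cong IH^{k+2\delta}(\overline X)^{\rm sgn}.$$

This extends the abelianization theorem of Ellingsrud–Strømme, Brion and Martin [ES, Br, Ma] to the intersection cohomology of singular quiver moduli. Theorem C in §6 turns it into a formula for the intersection Betti numbers.

### 1.4 Standard tools

We use the following facts.

- **Decomposition theorem** [BBD, 6.2.5]. The direct image of the constant sheaf of a smooth variety under a proper map is a sum of shifted simple perverse sheaves. When a finite group acts, averaging makes the splitting into perverse cohomology sheaves equivariant.
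- **Artin vanishing** [BBD, §4.1]. If $\rho$ is affine, then $R\rho_*$ preserves ${}^pD^{\le0}$ and $R\rho_!$ preserves ${}^pD^{\ge0}$.
- **Kirwan surjectivity** ([K1]; see [HL, §4] for the noncompact case). Let a connected reductive group $H$ act on a smooth affine variety $Z$, linearized by a character. Then $H_H^*(Z)\to H_H^*(Z^{\rm ss})$ is onto.
- **Contraction.** If $\mathbb C^*$ contracts an affine variety to a point, the hypercohomology of an equivariant complex equals the cohomology of its stalk at that point. We apply this to $C_\Gamma$, scaling all arrows.

## 2. Thin representations

Let $\Omega$ be a quiver with vertex set $S$, stability $\theta$ with $\theta(S)=0$, and framing $N$. In this section $\tau:\overline Y\to\overline X$ is its thin Hilbert–Chow morphism, and $e$ is the expected dimension of $\overline Y$.

Call a partition $P$ of $S$ *admissible* if every block $B$ satisfies $\theta(B)=0$ and the full subquiver on $B$ has a stable thin representation. The product $\overline X_P=\prod_B\overline X_B$ of the moduli spaces of the blocks is a closed subvariety of $\overline X$. The products $\overline X_P^\circ$ of their stable loci stratify $\overline X$.

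Let $\Omega/P$ be the weighted digraph whose vertices are the blocks and whose arrows are the arrows between different blocks. The weight of $B$ is $\sum_{s\in B}N_s$.

The next statement is an equivariant instance of the toric decomposition theorem [dCMM].

**Proposition 2.1.** *There is an isomorphism*
$$R\tau_*\mathbb Q[e]\cong\bigoplus_{P\ \rm admissible}IC_{\overline X_P}\otimes V(\Omega/P),$$
*equivariant for the automorphisms of $(\Omega,\theta,N)$. An automorphism fixing $P$ acts on $V(\Omega/P)$ through its permutation of the blocks.*

*Proof.* Write the representation space as $R_P\oplus R_P'$, where $R_P$ corresponds to arrows inside blocks. Let $R_P^{\rm st}\subset R_P$ be the locus where every block is stable.

The open set $R_P^{\rm st}\times R_P'$ is saturated for the quotient map to $\overline X$. Indeed, a point $x\in R_P^{\rm st}$ is polystable. So there is a monomial, semi-invariant for a positive power of the linearization, whose variables are exactly the nonzero coordinates of $x$. Its nonvanishing locus is saturated and contains $\{x\}\times R_P'$. This locus lies in $R_P^{\rm st}\times R_P'$, because making more arrows nonzero preserves stability of a thin representation.

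On this open set, a subrepresentation with $\theta=0$ is a union of blocks, since each block is stable. Thus framed stability there is exactly framed stability for $\Omega/P$.

Let $T_P\subset T=(\mathbb C^*)^S$ be the subtorus of elements constant on blocks. It acts trivially on $R_P$, and $T/T_P$ acts freely on $R_P^{\rm st}$. Dividing first by $T_P$ gives a Cartesian square
$$\begin{array}{ccc}R_P^{\rm st}\times Y_{\Omega/P}&\longrightarrow&\overline Y\\ \downarrow&&\downarrow\\ R_P^{\rm st}\times C_{\Omega/P}&\longrightarrow&\overline X.\end{array}\tag{2}$$
The horizontal maps are $T/T_P$-torsors onto open subsets. The preimage of $\overline X_P^\circ$ is $R_P^{\rm st}\times\{o\}$.

Shifted pullback along such a torsor is fully faithful on perverse sheaves and preserves simple objects. Hence any simple summand of $R\tau_*\mathbb Q[e]$ whose support has its generic point in $\overline X_P^\circ$ is a shift of $IC_{\overline X_P}$. Since $e=\dim\overline X_P+e_{\Omega/P}$, its multiplicity space is $V(\Omega/P)$.

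An automorphism fixing $P$ acts diagonally on the left column of (2). Its action on $Y_{\Omega/P}\to C_{\Omega/P}$ differs from the standard action of the block permutation by a permutation of parallel arrows and of framing coordinates. Such a permutation lies in a product of general linear groups acting on this morphism. That connected group acts trivially on $H^*(\tau_{\Omega/P}^{-1}(o))$, of which each $V^k(\Omega/P)$ is a canonical subquotient. ∎

Square (2) also shows that the cohomology sheaves of $IC_{\overline X}[-\dim\overline X]$ are constant along $\overline X_P^\circ$, with fibre $IH^*(C_{\Omega/P})$. This identification is equivariant in the same sense.

We next cancel pairs of opposite arrows. Vanishing cycles of a quadratic function are used for a related purpose in [BDIKP].

**Proposition 2.2.** *Let $\Gamma'$ arise from $\Gamma$ by adding $b_{st}=b_{ts}$ arrows $s\to t$ for all $s\ne t$. Let $A\subset\operatorname{Aut}\Gamma$ preserve $b$, and let $\epsilon_b(w)$ be the sign of the permutation induced by $w\in A$ on the added arrows. Then $V(\Gamma')\cong V(\Gamma)\otimes\epsilon_b$ as graded representations of $A$.*

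*Proof.* Assume $b\ne0$, and let $z_{stj}$ be the coordinates of the added arrows. The function
$$f=\sum_{s<t}\sum_jz_{stj}z_{tsj}$$
is invariant under $T$ and $A$. We regard it as a function on $C_{\Gamma'}$ and on $Y_{\Gamma'}$.

On $Y_{\Gamma'}$ its critical locus is $Y_\Gamma$, and it is a nondegenerate quadratic form in the normal directions. The orthogonal group of such a form acts on its vanishing cohomology by the determinant. So the perverse-exact vanishing cycle functor $\phi_f$ sends $\mathbb Q_{Y_{\Gamma'}}[e_{\Gamma'}]$ to $\mathbb Q_{Y_\Gamma}[e_\Gamma]\otimes\epsilon_b$.

Put $\mathcal L^k={}^pH^k(R\tau_{\Gamma'*}\mathbb Q[e_{\Gamma'}])$. Since $\phi_f$ commutes with proper direct image,
$$\mathcal H^0(\phi_f\mathcal L^k)_o\cong V^k(\Gamma)\otimes\epsilon_b.$$
It remains to show that the natural map
$$\mathcal H^0(\phi_f\mathcal L^k)_o\longrightarrow\mathcal H^0(\mathcal L^k)_o=V^k(\Gamma')\tag{3}$$
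is bijective. It is onto, because only skyscraper summands contribute to the target and $\phi_f$ fixes them.

For injectivity, use the natural triangle
$$(\phi_f\mathcal L)_o\to\mathcal L_o\to R\Gamma(\text{Milnor fibre},\mathcal L).$$
It suffices to show that the second map is onto in cohomology for $\mathcal L=R\tau_{\Gamma'*}\mathbb Q$, since this property passes to direct summands. By homogeneity of $f$ and contraction, that map is the restriction
$$H^*(Y_{\Gamma'})\to H^*(Y_{\Gamma'}\cap\{f=1\}).$$

Let $Z$ be the smooth affine hypersurface $\{f=1\}$ in the framed representation space. Projection to the coordinates $z_{stj}$ with $s<t$ makes $Z$ an equivariant affine space bundle over $\mathbb C^m\setminus0$, where $m=\sum_{s<t}b_{st}$. All weights of $\mathbb C^m$ are nonzero. The Gysin sequence therefore shows that $H^*(BT)\to H_T^*(Z)$ is onto.

By Kirwan surjectivity, $H^*(BT)$ surjects onto $H^*(Y_{\Gamma'}\cap\{f=1\})$. This surjection factors through $H^*(Y_{\Gamma'})$, so (3) is injective. ∎

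## 3. Anti-invariants and smooth models

We return to the notation of §1. Let $\Delta\in H^{2\delta}(BT)$ be the product of the positive roots of $G$.

**Lemma 3.1.** *Let $\beta:E/T\to E/G$ be the bundle associated with a principal $G$-bundle $E$ over a variety. Then $\Delta$ gives an isomorphism $\mathbb Q[-2\delta]\cong(R\beta_*\mathbb Q)^{\rm sgn}$, and the natural map $(R\beta_!\mathbb Q)^{\rm sgn}\to(R\beta_*\mathbb Q)^{\rm sgn}$ is an isomorphism.*

*Proof.* The bundle is locally trivial, so it suffices to treat its fibre $G/T$. The cohomology of $G/T$ is the coinvariant algebra, whose sign part is $H^{2\delta}=\mathbb Q\Delta$. By Poincaré duality, the sign part of $H_c^*(G/T)$ is $H_c^{2\delta}$.

The space $G/T$ is diffeomorphic to the tangent bundle of the flag manifold. Thus $H_c^{2\delta}\to H^{2\delta}$ is multiplication by $\pm|W|\ne0$. ∎

The following lemma is the classical abelianization theorem [ES, Br, Ma]. We include Martin's argument because our quotients are not compact.

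**Lemma 3.2.** *Let $Z$ be a smooth affine $G$-variety, linearized by a character. Suppose that $G$ and $T$ act freely on their respective semistable loci $Z_G\subset Z_T$. Then restriction $H^*(Z_T/T)^{\rm sgn}\to H^*(Z_G/T)^{\rm sgn}$ is an isomorphism.*

*Proof.* For any $G$-variety $Z'$ we have $H_T^*(Z')=H_G^*(Z')\otimes_{H^*(BG)}H^*(BT)$. So multiplication by $\Delta$ identifies $H_G^*(Z')$ with $H_T^*(Z')^{\rm sgn}$. Surjectivity now follows from Kirwan surjectivity for $G$.

By Kirwan surjectivity for $T$, every class in $H^*(Z_T/T)^{\rm sgn}$ has the form $\Delta\alpha$ with $\alpha\in H_G^*(Z)$. If it vanishes on $Z_G/T$, then so does $\alpha$.

Embed $Z$ as a closed subvariety of a unitary representation, and let $\mu$ be the moment map shifted by the character. Write $\mu=\mu_T+\mu'$ for its diagonal and off-diagonal parts. By the Kempf–Ness theorem (see [Kin, §6]), we have $Z_T/T\cong\mu_T^{-1}(0)/T_c$, where $T_c$ is the compact torus, and $\mu^{-1}(0)\subset Z_G$.

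The map $\mu'$ is a section of a bundle on $Z_T/T$ with Euler class $\pm\Delta$. Its zero set is closed and lies in $Z_G/T$. Thus $\Delta$ and $\alpha$ vanish on two open sets that cover $Z_T/T$. Their product is therefore zero. ∎

Let $\tau:\overline Y\to\overline X$ be the thin Hilbert–Chow morphism of $Q^{\rm ab}$, with framing $N_{(i,k)}=n_i$. Put $Y=\tau^{-1}(X)$ and $Y^\circ=\widehat U/T$, an open subset of $Y$. We have a commutative diagram
$$\begin{array}{ccccc}Y^\circ&\hookrightarrow&Y&\xrightarrow{\ \tau\ }&X\\ {\scriptstyle\beta}\downarrow&&&&\downarrow{\scriptstyle\rho}\\ \widehat M&&\xrightarrow{\quad\pi\quad}&&M_d.\end{array}$$
Write $\mathcal K=R\tau_*\mathbb Q_Y$. For a $W$-equivariant complex $\mathcal L$ on $X$, put
$$\mathsf S_*\mathcal L=(R\rho_*\mathcal L)^{\rm sgn},\qquad\mathsf S_!\mathcal L=(R\rho_!\mathcal L)^{\rm sgn}.$$
Restrictions to closed subsets of $X$ are extended by zero.

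**Proposition 3.3.**

1. *Restriction to $Y^\circ$ gives $\mathsf S_*\mathcal K\cong R\pi_*\mathbb Q[-2\delta]$.*
2. *The natural map $\mathsf S_!\mathcal K\to\mathsf S_*\mathcal K$ is an isomorphism.*
3. *For every closed subvariety $M_1\subset M_d$, the natural map $\mathsf S_!(\mathcal K|_{\rho^{-1}M_1})\to\mathsf S_*(\mathcal K|_{\rho^{-1}M_1})$ is a split monomorphism.*

*Proof.* Let $\eta=\rho\tau$ and $\eta^\circ=\eta|_{Y^\circ}=\pi\beta$. Consider the natural maps
$$(R\eta^\circ_!\mathbb Q)^{\rm sgn}\xrightarrow{u}(R\eta_!\mathbb Q)^{\rm sgn}\xrightarrow{v}(R\eta_*\mathbb Q)^{\rm sgn}\xrightarrow{u'}(R\eta^\circ_*\mathbb Q)^{\rm sgn}.\tag{4}$$

We first show that $u'$ is an isomorphism. Let $M'\subset M_d$ be affine open. Linearize the smooth affine variety $Z=p^{-1}(M')\times F$ by $\prod_i\det$.

A one-parameter subgroup has a limit in $Z$ at $(E,f)$ exactly when its weight filtration $E^{\ge k}$ consists of subrepresentations with $\Theta=0$ and $\operatorname{im}f\subset E^{\ge0}$. If $(E,f)\in\widehat U$, this forces all weights to be nonnegative. Otherwise a proper subrepresentation with $\Theta=0$ contains $\operatorname{im}f$. Weight $0$ on it and weight $-1$ on a complement then destabilize.

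The same reasoning applies to $T$, with coordinate subrepresentations. By the Hilbert–Mumford criterion,
$$Z_G/T=(\eta^\circ)^{-1}M',\qquad Z_T/T=\eta^{-1}M'.$$
By Lemma 3.2, the cone of $u'$ has zero hypercohomology on every affine open set. By Mayer–Vietoris the same holds on every Zariski open set. All its costalks at points therefore vanish. Since it is constructible, it is zero. Together with Lemma 3.1, this proves (1).

As $Y$ is smooth, $u$ is a shift of the Verdier dual of $u'$, so it is an isomorphism. The composite $u'vu$ is an isomorphism by Lemma 3.1 and properness of $\pi$. Hence $v$ is an isomorphism. Since $\tau$ is proper, this proves (2).

Finally, form (4) for the preimages of $M_1$. The first map is still an isomorphism, by base change for direct images with compact support. The composite is still an isomorphism, by Lemma 3.1. So the middle map has a left inverse, which proves (3). ∎

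## 4. Proof of Theorem B

Take $n=(\nu,\dots,\nu)$ with $\nu$ large. The partition with one block is admissible, and its multiplicity space is $H^*(\mathbb P^{n\cdot d-1})[n\cdot d-1]$. By Proposition 2.1, $IC_X[-\dim X]$ is a $W$-equivariant direct summand of $\mathcal K$. By naturality, parts (2) and (3) of Proposition 3.3 hold with $IC_X$ in place of $\mathcal K$. Put
$$K=\mathsf S_!IC_X\cong\mathsf S_*IC_X.$$

**Step 1: $K$ is an intermediate extension.** Since $\rho$ is affine, Artin vanishing applied to the two descriptions shows that $K$ is perverse. Verdier duality exchanges the two descriptions, so $K$ is self-dual.

Let $M_1\subsetneq M_d$ be closed. Then $\rho^{-1}M_1$ is a proper closed subset of the irreducible variety $X$, so $IC_X|_{\rho^{-1}M_1}\in{}^pD^{\le-1}$. By base change and Proposition 3.3(3),
$$K|_{M_1}=\mathsf S_!(IC_X|_{\rho^{-1}M_1})$$
is a direct summand of $\mathsf S_*(IC_X|_{\rho^{-1}M_1})$. The latter lies in ${}^pD^{\le-1}$ by Artin vanishing.

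Thus $K$ has no nonzero quotient supported on $M_1$. By duality it has no such subobject. So $K$ is the intermediate extension of the local system $\mathcal H^{-\dim M_d}K$ on a dense open set. It remains to identify this local system.

**Step 2: the case $d\in\Sigma$.** Over the stable locus, $X$ is smooth and $\rho$ is a fibre bundle with fibre $G/T$. The fibrewise computation of Lemma 3.1 shows that the local system has rank one and is trivialized by $\Delta$. Hence $K\cong IC_{M_d}$.

**Step 3: $d\notin\Sigma$ and polystable representations are dense in $U$.** The general orbit is then closed, with stabilizer of some dimension $c\ge2$. So $\dim M_d=c-\langle d,d\rangle$.

Since $T$-stable points exist, $\dim X=1-\langle d,d\rangle+2\delta$. By Proposition 3.3(1), $K$ is a summand of $R\pi_*\mathbb Q[1-\langle d,d\rangle]$. Therefore $\mathcal H^{-\dim M_d}K$ is a summand of $R^{1-c}\pi_*\mathbb Q=0$, and $K=0$.

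**Step 4: polystable representations are not dense in $U$.** Let $U_0$ be their closure and $X_0=U_0/\!/T$. The general point of $U$ is $T$-stable, so $X_0$ is a proper closed subset of $X$.

We claim that, for $\nu$ large, the map
$$\mathsf S_*\mathcal K\to\mathsf S_*(\mathcal K|_{X_0})\tag{5}$$
is injective on stalk cohomology in degrees at most $\dim X$.

Let $x\in M_d$, let $O\subset p^{-1}(x)$ be the closed orbit, and put
$$\widehat O=(\widehat U\cap(O\times F))/G\subset\pi^{-1}(x).$$
Then $\beta^{-1}\widehat O\subset\tau^{-1}X_0$. Compose the stalk of (5) at $x$ with restriction to $\beta^{-1}\widehat O$. By Proposition 3.3(1) and Lemma 3.1, the composite in degree $k+2\delta$ is the restriction
$$H^k(\pi^{-1}(x))\to H^k(\widehat O).\tag{6}$$

Every pair in $U\times F$ with surjective framing lies in $\widehat U$. The codimension of the nonsurjective framings in $F$ tends to infinity with $\nu$. So in any fixed range of degrees, and for $\nu$ large, (6) is the map $H_G^k(p^{-1}(x))\to H_G^k(O)$.

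By Luna's slice theorem [Lu], $p^{-1}(x)\cong G\times^H\mathcal N$, where $O=G/H$ and $\mathcal N$ is the nullcone of a representation of $H$. Scaling $\mathcal N$ retracts this equivariantly onto $O$. Thus (6) is an isomorphism in the required range, which proves the claim.

Passing to the summand $IC_X[-\dim X]$, we see that $\mathcal H^{-\dim M_d}K$ injects into $\mathcal H^{-\dim M_d}\mathsf S_*(IC_X|_{X_0})$. By Artin vanishing, $\mathsf S_*(IC_X|_{X_0})\in{}^pD^{\le-1}$. So this last sheaf vanishes on a dense open set, and $K=0$.

**Step 5: global cohomology.** The construction of [ER, §3] exhibits $\widehat M$ and $\overline Y$ as the quotients of $R\times F$ by $G$ and by $T$, for a single character of $G$. Lemma 3.2 gives $H^*(\overline Y)^{\rm sgn}\cong H^*(Y^\circ)^{\rm sgn}$. Proposition 3.3(1) gives $H^*(Y)^{\rm sgn}\cong H^*(Y^\circ)^{\rm sgn}$.

Hence restriction from $\overline Y$ to $Y$ is an isomorphism on sign parts. Passing to the summand $IC_{\overline X}$ of Proposition 2.1 gives
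$$IH^*(\overline X)^{\rm sgn}\cong IH^*(X)^{\rm sgn}.$$
For $d\in\Sigma$ we have $\dim X=\dim M_d+2\delta$. Step 2 then identifies $IH^{k+2\delta}(X)^{\rm sgn}$ with $IH^k(M_d)$. ∎

## 5. Proof of Theorem A

Now $n$ is arbitrary. Apply Proposition 2.1 to $Q^{\rm ab}$, restrict to $X$, and apply $\mathsf S_*$. Here $e=n\cdot d-\langle d,d\rangle+2\delta$. By Proposition 3.3(1), the left side becomes $R\pi_*\mathbb Q[n\cdot d-\langle d,d\rangle]$.

The $W$-orbit of an admissible partition $P$ is determined by the unordered list $\boldsymbol\gamma=(\gamma_1,\dots,\gamma_r)$ of dimension vectors of its blocks. The stabilizer of $P$ is
$$\Big(\prod_sW_{\gamma_s}\Big)\rtimes A_{\boldsymbol\gamma},$$
where $W_\gamma=\prod_iS_{\gamma_i}$ and $A_{\boldsymbol\gamma}$ permutes blocks of equal dimension vector by order-preserving bijections.

A direct sum of representations with $\Theta=0$ is semistable exactly when each summand is. Hence $\overline X_P\cap X=\prod_sX_{\gamma_s}$, and on this subvariety $\rho=\sigma\circ\prod_s\rho_{\gamma_s}$. By Frobenius reciprocity, the orbit of $P$ contributes the sign part, for its stabilizer, of
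$$\sigma_*R\Big(\prod_s\rho_{\gamma_s}\Big)_*IC_{\prod X_{\gamma_s}}\otimes V(Q^{\rm ab}/P).$$

The group $\prod_sW_{\gamma_s}$ acts trivially on $V(Q^{\rm ab}/P)$, by Proposition 2.1. By the Künneth formula and Theorem B, its sign part in the first factor vanishes unless every $\gamma_s$ lies in $\Sigma$. In that case it is $\sigma_*IC_{M_{\boldsymbol\gamma}}$. The induced action of $A_{\boldsymbol\gamma}$ is the natural one, because the trivializing class $\prod_s\Delta_{\gamma_s}$ over the stable locus is $A_{\boldsymbol\gamma}$-invariant. The contribution is therefore
$$\Big(\sigma_*IC_{M_{\boldsymbol\gamma}}\otimes V(Q^{\rm ab}/P)\otimes{\rm sgn}_W\Big)^{A_{\boldsymbol\gamma}}.$$

The digraph $Q^{\rm ab}/P$ has weights $n\cdot\gamma_s$ and $a(\gamma_s,\gamma_t)$ arrows $s\to t$. It arises from $\Gamma_{\boldsymbol\gamma}$ by adding
$$b_{st}=\min\big(a(\gamma_s,\gamma_t),a(\gamma_t,\gamma_s)\big)$$
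arrows in each direction. Proposition 2.2 gives $V(Q^{\rm ab}/P)\cong V(\Gamma_{\boldsymbol\gamma})\otimes\epsilon_b$.

On a transposition of two copies of $\gamma$, the character $\epsilon_b$ equals $(-1)^{a(\gamma,\gamma)}$, and ${\rm sgn}_W$ equals $(-1)^{\sum_i\gamma_i}$. Their product is $(-1)^{\langle\gamma,\gamma\rangle}$. So $\epsilon_b\otimes{\rm sgn}_W=\varepsilon_{\boldsymbol\gamma}$, as required. ∎

**Remark.** For $n=(\nu,\dots,\nu)$ with $\nu$ large, $R\pi_*\mathbb Q$ agrees in any fixed range of degrees with the direct image of $\mathbb Q$ from the stack $[U/G]$. This follows from the codimension argument of Step 4. Theorem A thus determines every perverse cohomology sheaf of that direct image, which answers the question of [BDIKP, §1.1] for all stacks of semistable quiver representations.

## 6. Explicit formulas

The polynomials below are equivariant versions, in the spirit of [Ste], of Stanley's $g$-polynomials and local $h$-polynomials [St1, St2].

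Let $w$ be an automorphism of a quiver $\Omega$ and $J$ a $w$-stable set of arrows. Regard $J$ as a graph on all the vertices, and put
$$\chi_J(w;q)=\det\big(q-w\mid H_1(J,\mathbb Q)\big).$$
Write $\Omega/J$ for the quotient by the partition into connected components of $J$.

Define graded characters, the first only for strongly connected $\Gamma$:
$$g_\Gamma(w;q)=\sum_k\operatorname{tr}\big(w\mid IH^{2k}(C_\Gamma)\big)q^k,\qquad \ell_\Gamma(w;q)=\sum_k\operatorname{tr}\big(w\mid V^{2k-e_\Gamma}(\Gamma)\big)q^k.$$

**Theorem C.**

**(a)** *If $\Gamma$ has one vertex, then $g_\Gamma=1$. Otherwise put $c=\sum a_{st}-|S|+1$. Then $g_\Gamma$ is determined recursively by $\deg g_\Gamma<c/2$ and*
$$q^cg_\Gamma(w;q^{-1})=\sum_J\chi_J(w;q)\,g_{\Gamma/J}(w;q),$$
*where $J$ runs over the $w$-stable unions of directed cycles, including $\emptyset$.*

**(b)** *For every $d\in\Sigma$, the odd intersection cohomology of $M_d$ vanishes, and*
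$$\sum_k\dim IH_c^{2k}(M_d)\,q^k=\frac{q^{-\delta}}{|W|}\sum_{w\in W}\operatorname{sgn}(w)\sum_J\chi_J(w;q)\,g_{Q^{\rm ab}/J}(w;q).$$
*Here $J$ runs over the $w$-stable sets of arrows of $Q^{\rm ab}$ for which the thin representation equal to $1$ on $J$ and $0$ elsewhere is polystable.*

**(c)** *We have $V^k(\Gamma)=0$ unless $k\equiv e_\Gamma\pmod2$, and $\ell_\Gamma$ is determined recursively by*
$$q^{e_\Gamma}\sum_J\chi_J(w;q^{-1})=\sum_P\ell_{\Gamma/P}(w;q)\prod_Bg_{\Gamma|_B}(w^{r_B};q^{r_B}).$$
*On the left, adjoin a root with $N_s$ arrows to each $s$, and let $J$ run over the $w$-stable arrow sets along which every vertex is reachable from the root. On the right, $P$ runs over the $w$-stable partitions into strongly connected blocks, $B$ runs over representatives of the $w$-orbits of blocks, and $r_B$ is the length of the orbit of $B$.*

*Proof.* Let $\overline X$ be a thin moduli space of a quiver $\Omega$, containing a stable point. Choose a nonzero framing. By Proposition 2.1, $IH^*(\overline X)$ is a summand of $H^*(\overline Y)$. It is a summand as a mixed Hodge structure, by Saito's form of the decomposition theorem [Sa].

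By Kirwan surjectivity, $H^*(\overline Y)$ is a quotient of $H^*(BT)$. Hence $IH^k(\overline X)$ vanishes for odd $k$ and is pure of weight $k$. The same holds for $IH_c^k(\overline X)$ by duality. It also holds for the cones $C_{\Omega/P}$: each $\Omega/P$ is strongly connected, because the representation with all arrows nonzero is stable.

The variety $\overline X$ is the disjoint union of the tori $(\mathbb C^*)^J/T$, where $J$ runs over the supports of polystable thin representations. The character lattice of this torus is $H_1(J,\mathbb Z)$.

Take the alternating trace of $w$ on compactly supported cohomology, recording weight $2k$ by $q^k$. This invariant is additive, and tori not preserved by $w$ contribute zero. A preserved torus with constant coefficients contributes $\chi_J(w;q)$. The description of the cohomology sheaves of $IC_{\overline X}$ after Proposition 2.1 now gives
$$\sum_k\operatorname{tr}\big(w\mid IH_c^{2k}(\overline X)\big)q^k=\sum_J\chi_J(w;q)\,g_{\Omega/J}(w;q).\tag{7}$$

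For (a), apply (7) to $C_\Gamma$, which has dimension $c$, and use Poincaré duality. The degree bound is the support condition for $IC_{C_\Gamma}$ at $o$. The term $J=\emptyset$ is $g_\Gamma$, and all other terms involve fewer vertices. So the identity and the degree bound determine $g_\Gamma$.

For (b), apply (7) to $Q^{\rm ab}$, take sign parts, and use the Poincaré dual of Theorem B.

For (c), take the stalk at $o$ of Proposition 2.1 for $\Gamma$. By contraction,
$$H^*(Y_\Gamma)\cong\bigoplus_PV(\Gamma/P)[-e_{\Gamma/P}]\otimes\bigotimes_{B\in P}IH^*(C_{\Gamma|_B}).$$
The left side lies in even degrees, which gives the parity statement.

Now take the trace of $w$. On the right this gives the stated sum. On the left, apply (7) to the smooth thin moduli space $Y_\Gamma$ of the rooted quiver and use Poincaré duality. The partition into singletons contributes $\ell_\Gamma$, and all other partitions involve $\ell$ for smaller digraphs. ∎

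## 7. Examples

**Determinantal varieties.** Let $Q$ have $a$ arrows $1\to2$ and $b$ arrows $2\to1$. Take $\Theta=0$, $d=(1,r)$ and $n=(1,0)$, with $a\ge b\ge r$. For $k\le r$, the space $M_{(1,k)}$ is the variety $D_k$ of $b\times a$ matrices of rank at most $k$.

The decompositions of $d$ consist of $(1,r-j)$ and $j$ copies of $(0,1)$. By (1), the multiplicity is a shift of $\Lambda^jH^*(\mathbb P^{a-b-1})$. Theorem A therefore gives
$$R\pi_*\mathbb Q[\dim\widehat M]\cong\bigoplus_jIC_{D_{r-j}}\otimes H^*(\operatorname{Gr}(j,a-b))[\,j(a-b-j)\,].$$
This is the known decomposition for the standard resolution of $D_r$. For $a>b$ it lies outside the generic case.

**A cyclic multiplicity space.** Let $\Gamma$ be the directed triangle with three arrows on each side and $N=(1,0,0)$. Then $C_\Gamma$ is the cone over the Segre variety $(\mathbb P^2)^3$. Its intersection cohomology is the primitive cohomology of $(\mathbb P^2)^3$, so
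$$g_\Gamma=1+2q+3q^2+q^3.$$
The smooth model is a vector bundle over $\mathbb P^2\times\mathbb P^2$, of total dimension $7$. Theorem C(c) gives
$$\ell_\Gamma=(1+q+q^2)^2-g_\Gamma=q^3+q^4.$$
Thus $V(\Gamma)=\mathbb Q[1]\oplus\mathbb Q[-1]$. By Theorem A, this is the multiplicity space of every decomposition $\boldsymbol\gamma$, for any quiver and stability, whose weighted digraph is $\Gamma$.
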